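# Tight Redundancy Bounds for Huffman and Generalized Huffman Codes at Every Value of the Largest Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallager bounded the redundancy of a binary Huffman code in terms of the probability $p$ of the most likely symbol. The best possible bound of this kind has been available for $p\ge 1/127$. This paper determines it for every $p$, as the largest of at most five elementary expressions. We also solve the corresponding problem for $d$th exponential redundancy, for every $p$ and every $d>-1$. Apart from one symbol of vanishing probability, a worst source has at most three distinct probabilities and belongs to an explicit finite list. This gives tight bounds for Campbell's exponential-average length relative to Rényi entropy. Finally, for code alphabets of any size and $d\ge0$, we find the worst case for small $p$, including its log-periodic term of order $p$.

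**Index Terms.** Exponential-average length, Huffman codes, optimal prefix code, redundancy, Rényi entropy.

## I. Introduction

An optimal binary prefix code comes within one bit of the entropy of its source [1], and Huffman's algorithm finds such a code [2]. The full bit is lost only when one symbol dominates. Gallager [3] showed that if the largest probability is $p$, then the redundancy is at most $p+\sigma$, where $\sigma=1-\lg e+\lg\lg e\approx0.086$ and $\lg=\log_2$. This raised the question of the best possible function of $p$. Answers on particular ranges appear in [4]–[6]. Manstetten [7] gave a method for computing tight upper bounds and carried it out for $p\ge1/127$. The tight lower bound is known for all $p$ [8]. A different problem, in which the known probability need not be the largest, is solved in [9], [10].

Baer [11] posed Gallager's question for the nonlinear objectives that generalized Huffman algorithms optimize. He answered it for maximum pointwise redundancy and gave bounds that are not tight for the exponential objectives; further bounds appear in [12]. Here we find the tight upper bound for the whole exponential family, with ordinary Huffman coding as a member.

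A *source* $\mathbf p$ is a finite list of positive probabilities $p_1\ge\dots\ge p_n$ with sum $1$ and $n\ge2$. We write $p=p_1$, and $x^{[k]}$ denotes $k$ copies of $x$. A *code* is a vector $\mathbf l$ of nonnegative integer lengths satisfying the Kraft inequality $\sum_i2^{-l_i}\le1$. For $d>-1$, put
$$s=1+d,\qquad a=2^d,\qquad R^d(\mathbf p,\mathbf l)=\frac1d\lg\sum_i p_i^{\,s}a^{l_i}.$$
At $d=0$ this is read as its limit, the average redundancy $\sum_ip_i(l_i+\lg p_i)$. Let $R^d_{\rm opt}(\mathbf p)$ be the minimum over codes. The function we seek is
$$\Omega_d(p)=\sup\{R^d_{\rm opt}(\mathbf p):p_1=p\},\qquad 0<p<1,$$
where the number of symbols is unrestricted.

We rely on one standard result [13]–[15]. For any nonnegative weights, an optimal code is obtained by repeatedly merging two smallest weights $v,w$ into a node of weight
$$v\oplus w=(av^s+aw^s)^{1/s}.\tag{1}$$
For $d\neq0$, a merge leaves the optimal value of $\sum_i p_i^sa^{l_i}$ unchanged. Note that $v\oplus v=2v$.

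Section II describes the objectives and marks the contributions with (☞). Section III develops properties of worst sources. Sections IV and V give the tight bounds for $d=0$ and $d\ne0$. Section VI treats small $p$, larger code alphabets, and exponential-average length.

## II. Objectives, Motivations, and Main Results

### A. Average redundancy ($d=0$)

**Prior and current results.** The tight bounds in [3]–[7] consist of many pieces, each valid on an interval of $p$. Theorem 1 shows that two shapes of source account for all pieces, at every $p$:
$$(p,u,\dots,u,\epsilon)\quad\text{and}\quad(p,\dots,p,r,\epsilon),\qquad\epsilon\downarrow0.\tag{☞}$$
Vanishing symbols of this kind are used in earlier tightness examples, including those of [11]. Maximizing a convex function over sources that share a code tree is in the spirit of [6], [7].

### B. $d$th exponential redundancy ($R^d$)

**Motivation.** This objective [14], [16] interpolates between average redundancy ($d\to0$) and maximum pointwise redundancy ($d\to\infty$).

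**Prior and current results.** The upper bounds of [11] are borrowed from these two limits. For $d>0$ they tend to $1$ as $p\downarrow0$, and for $d<0$ they tend to $\sigma$. Theorem 2 gives the exact value. It is approached by a source
$$(p^{[k]},\,y^{[j]},\,x^{[i]},\,\epsilon)\tag{☞}$$
from an explicit list whose size is polynomial in $1/p$.

Theorem 3 complements this with a closed-form bound for $D$-ary codes. For example, at $D=2$ and $d=1$,
$$R^1_{\rm opt}(\mathbf p)<\lg\frac{(3+p)^2}{8}.\tag{☞}$$
For $d\ge0$, the theorem also gives the worst case up to $O(p^2)$, except near the jumps of its log-periodic term.

### C. Exponential average ($L_a$)

**Applications.** Campbell's objective [17] is $L_a=\log_a\sum_ip_ia^{l_i}$. For $a>1$ it governs buffer overflow [15], and for $a<1$ it governs the chance of finishing a transmission before a random deadline [18].

**Prior and current results.** For $a>1/2$, a change of variables [19], [11] turns the gap between $L_a$ and Rényi entropy into $R^{\lg a}$. Corollary 1 therefore gives the best possible bound on this gap in terms of the largest transformed probability (☞).

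## III. Properties of Worst Sources

For $d\ne0$ and a vector $\mathbf x$ of nonnegative weights, let $Z(\mathbf x)$ be the optimal value of $\sum_ix_i^sa^{l_i}$. This is a minimum if $d>0$ and a maximum if $d<0$. Let $Z_+(\mathbf x)=Z(\mathbf x,0)$, where one symbol of weight zero has been appended. Equivalently, $Z_+$ is the optimum over codes whose Kraft sum is strictly less than $1$. Further zero weights therefore do not change it. On vectors of fixed length, $Z$ and $Z_+$ are continuous and strictly increasing in each weight.

Write $R_+=\frac1d\lg Z_+$. For $d=0$, let $R_+$ likewise be the least redundancy of a code with Kraft sum less than $1$. Huffman's first merge then shows that $R_+(\mathbf p)=R^0_{\rm opt}(\mathbf p)+p_n$.

We have $R_+\ge R^d_{\rm opt}$. Also, $R_+(\mathbf p)$ is the limit of $R^d_{\rm opt}(p_1,\dots,p_{n-1},p_n-\epsilon,\epsilon)$ as $\epsilon\downarrow0$. Hence
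$$\Omega_d(p)=\sup\{R_+(\mathbf p):p_1=p\}.$$

Fix $N\ge\lceil1/p\rceil$. By compactness, $R_+$ has a maximum over sources with largest probability $p$ and at most $N$ symbols. Call a maximizer with the fewest symbols *extremal*. It suffices to place every extremal source in a finite list that does not depend on $N$.

Call weights $v_1\ge\dots\ge v_n$ *quasi-uniform* if $n=2$ or $v_{n-1}\oplus v_n\ge v_1$. The first part of the next lemma is well known; compare [20], [18], [11].

### Properties, Extremal Sources

**Lemma 1.**

1. Let $n$ weights be quasi-uniform, with $2^\ell\le n\le2^{\ell+1}$. Then it is optimal to give length $\ell$ to the $2^{\ell+1}-n$ heaviest and length $\ell+1$ to the others. We call these weights *short* and *long*, respectively.

In the remaining parts, $\mathbf p$ is extremal and has $n$ symbols.

2. No value $v\le p/2$ occurs twice in $\mathbf p$.
3. Let $d>0$. Suppose $\mathbf x$ has at most $n$ positive entries, largest entry $p$, sum at most $1$, and $Z_+(\mathbf x)\ge Z_+(\mathbf p)$. Then it has exactly $n$ positive entries and sum exactly $1$.
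4. Let $d\ne0$, and use coordinates $u_i=x_i^s$. There is no relatively open piece of an affine plane through $\mathbf p$ that consists of positive vectors with largest entry $p$ and on which $Z_+$ is affine.

*Proof.* (1) The merged weight is at least every remaining weight, and the new list is again quasi-uniform. So the algorithm acts as a first-in, first-out queue and builds the stated tree.

(2) Replace the two copies of $v$ by $2v$. Splitting the codeword of $2v$ turns a code for the new source into a code for $\mathbf p$ with the same redundancy and Kraft sum. Thus $R_+$ does not decrease, while the number of symbols does.

(3) If the sum is less than $1$, pad $\mathbf x$ with zeros to length $n$ and raise entries, never above $p$, until the sum is $1$. This strictly increases $Z_+$, contradicting maximality. So $\mathbf x$ is a maximizing source, and it cannot have fewer than $n$ symbols.

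(4) Choose a line through $\mathbf p$ in the plane on which $Z_+$ is constant. If $d>0$, then $\sum_i u_i^{1/s}$ is strictly concave on this line, so it is less than $1$ at some nearby point. This contradicts part 3. If $d<0$, the sum is strictly convex and exceeds $1$ at some nearby point. Lowering entries other than the first then yields a source with smaller $Z_+$, and hence larger $R_+$. ∎

**Lemma 2.** If $d\le0$ and $\mathbf p$ is extremal with $n\ge3$, then $p_{n-1}+p_n>p$.

*Proof.* Let $x=p_n$ and $y=p_{n-1}$, and suppose $x+y\le p$. Form $\mathbf q$ by replacing $x,y$ with $x+y$. We show that $R_+(\mathbf q)\ge R_+(\mathbf p)$, contradicting the minimality of $n$.

Let $d=0$, and let $h$ be the binary entropy function. Merging lowers the optimal length by $x+y$ and the entropy by $(x+y)h(x/(x+y))$. It raises the least probability by at least $y-x$. So $R_+$ rises by at least $(x+y)h(x/(x+y))-2x$, which is nonnegative because $h(t)\ge2t$ on $[0,1/2]$.

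Now let $d<0$. We must show that $Z_+(\mathbf p)\ge Z_+(\mathbf q)$. Scale so that $y=1$, and put $\tau=x^s$ and $F=(1+x)^s-1$. We claim that
$$\bigl(1-(1-a)\tau\bigr)F\le a(2a-1)\tau.\tag{2}$$
Equality holds at $x=1$, so it suffices to show that $F\cdot(\tau^{-1}-(1-a))$ is nondecreasing. Differentiation gives
$$\frac{\partial\ln F}{\partial\ln\tau}=\frac1{1-\rho},\qquad \rho=\frac{(1+x)^{1-s}-1}{x}.$$
By concavity, $\rho\ge2^{1-s}-1=a^{-1}-1\ge1-a$, so this derivative is at least $1/a$. The corresponding derivative of the second factor is $-1/(1-(1-a)\tau)\ge-1/a$. This proves (2).

Take a code attaining $Z_+(\mathbf q)$. Let $\lambda$ be its greatest length, let $l$ be the length of $x+y$, and put $c=a^{\lambda-l}$. Its unused Kraft sum is at least $2^{-\lambda}$. We construct two codes for $\mathbf p$, each with Kraft sum less than $1$.

In the first, $y$ has length $l$ and $x$ has length $\lambda+1$. The objective changes by $a^lG_1$, where $G_1=ac\tau-F$. If $l=\lambda$, then $G_1\ge0$, because (2) gives $F\le(2a-1)\tau\le a\tau$.

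If $l<\lambda$, some other symbol $z\ge1$ has length $\lambda$. In the second code, $x$ has length $\lambda$, while $y$ and $z$ have length $l+1$. Since $c\le a$, the objective changes by at least $a^lG_2$, where $G_2=2a-1-c(1-\tau)-F$. By (2),
$$(1-\tau)G_1+a\tau G_2=a(2a-1)\tau-\bigl(1-(1-a)\tau\bigr)F\ge0.$$
So at least one of the two changes is nonnegative. ∎

## IV. Average Redundancy

### Bounds, Average Redundancy

**Theorem 1.** For $0<p<1$, let $m_0=\lceil1/p\rceil-1$, $r=1-m_0p$, and $\ell_0=\lfloor\lg m_0\rfloor$. Define
$$B(p)=\ell_0+2-(2^{\ell_0+1}-1)p+m_0\,p\lg p+r\lg r$$
and, for integers $m\ge1$ with $\ell=\lfloor\lg(m+1)\rfloor$,
$$A_m(p)=\ell+2-2p-h(p)-(1-p)\left(\frac{2^{\ell+1}-3}{m}+\lg m\right).$$
Then
$$\Omega_0(p)=\max\Bigl\{B(p),\ \max_{m_0\le m<2(1-p)/p}A_m(p)\Bigr\},\tag{3}$$
where an empty inner maximum is omitted.

The range of $m$ meets at most two values of $\ell$. For each, $(2^{\ell+1}-3)/m+\lg m$ decreases until $m=(2^{\ell+1}-3)\ln2$ and then increases. So only the admissible integers closest to this point on either side need to be tried, and (3) involves at most five expressions.

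*Proof.* Put $\varphi(x)=x\lg x$. For a quasi-uniform source with $2^\ell\le n\le2^{\ell+1}$ and $S=2^{\ell+1}-n$, Lemma 1(1) gives
$$R_+(\mathbf p)=\ell+1-\sum_{i\le S}p_i+p_n+\sum_i\varphi(p_i).\tag{4}$$
Substitution shows that $B(p)=R_+(p^{[m_0]},r)$ and $A_m(p)=R_+(p,u^{[m]})$, where $u=(1-p)/m$. These sources are quasi-uniform in the stated range. Thus the right side of (3) is at most $\Omega_0(p)$.

Now let $\mathbf p$ be extremal. If $n=2$, it is the source defining $B(p)$, so let $n\ge3$. By Lemma 2, $p_{n-1}+p_n>p$, and (4) holds for all nearby ordered sources.

Suppose two distinct values lay below $p$. We could raise all copies of one and lower all copies of the other, in either direction, while preserving the sum. This is impossible, because (4) is strictly convex. Hence either $\mathbf p$ is uniform, giving $B(p)$, or
$$\mathbf p=(p^{[k]},(p-t)^{[m]}),\qquad 0<t<p.$$
If $m=1$, we obtain $B(p)$. If $k=1$ and $m\ge2$, we obtain a term $A_m(p)$ of (3). It remains to exclude $k,m\ge2$. In that case $t<p/2$ and $p<1/2$.

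Put $\Delta=np-1=mt$. Then (4) equals $\rho(t)$, where
$$\rho(t)=\ell+1-Sp+p+n\varphi(p)+\Delta\,\frac{\varphi(p-t)-\varphi(p)}{t}-t+\max\{0,\Delta-(n-S)t\}.$$
Hold $n$ and $\Delta$ fixed. The quotient is $-\int_0^1\varphi'(p-\xi t)\,d\xi$, so $\rho$ is strictly convex. Moreover, $\rho(\Delta/j)$ is the value of $R_+$ at the source $(p^{[n-j]},(p-\Delta/j)^{[j]})$ whenever that source is quasi-uniform. This applies to $j=n-1>m$, so $\rho(\Delta/(n-1))\le\rho(t)$. By strict convexity, $\rho$ is strictly increasing to the right of $t$.

If $\Delta<p$, then $j=1$ gives a source with value $\rho(\Delta)>\rho(t)$, a contradiction.

Suppose instead that $\Delta\ge p$, so that $n>m_0+1$. Let $\Lambda_j=j+2-2^{j+1}p+\lg p$. Since $\Lambda_j-\Lambda_{j-1}=1-2^jp$, this sequence is largest at $j=\ell_0$. Substitution gives
$$\rho(t)<\rho(p/2)=\max\{\Lambda_\ell,\Lambda_{\ell-1}\}+p/2\le\Lambda_{\ell_0}+p/2.$$
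We finish by exhibiting a source with $m_0+1$ symbols whose value is at least $\Lambda_{\ell_0}+p/2$. First,
$$B(p)=\Lambda_{\ell_0}+p+p\,\varphi(r/p),$$
which suffices unless $r/p\in(1/4,1/2)$. In that case take $(p^{[m_0-1]},\nu p,\nu p)$, where $\nu=(1+r/p)/2\in(5/8,3/4)$. By (4), its value is at least
$$\Lambda_{\ell_0}+p\,(2-\nu+2\nu\lg\nu).$$
The last factor is increasing on this interval and exceeds $0.52$ at $\nu=5/8$. This contradicts extremality. ∎

For $p\ge1/2$, (3) is Gallager's $2-p-h(p)$. At $p=1/200$, outside the previously computed range, the maximum is $A_{353}(p)\approx0.0887$.

## V. $d$th Exponential Redundancy

Let $\mathcal T_d(p)$ consist of the sources
$$(p^{[k]},y^{[j]},x^{[i]}),\qquad p>y>x>0,\quad k\ge1,\quad i,j\ge0,$$
that have fewer than $2/p+1$ symbols and satisfy the following condition whenever both $x$ and $y$ occur.

- If $d>0$, one of these equations holds:
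$$ax^s=y^s,\qquad ax^s=p^s,\qquad a^2x^s+ay^s=p^s.\tag{5}$$
- If $d<0$, list the probabilities in increasing order as $x_1\le\dots\le x_n$. For some $\kappa<n$ and some $t\in\{x,y,p\}$, the equation
$$a x_\kappa^s+a^2x_{\kappa-1}^s+\dots+a^\kappa x_1^s=t^s\tag{6}$$
holds and is not an identity in $x$ and $y$.

If at most one of $x,y$ occurs, the multiplicities determine the source. Otherwise (5) or (6) defines a line in the $(x^s,y^s)$-plane, which meets the curve $kp+jy+ix=1$ at most twice. So $\mathcal T_d(p)$ has $O(p^{-3})$ members for $d>0$ and $O(p^{-4})$ members for $d<0$. Each is evaluated by one run of rule (1).

### Bounds, $d$th Exponential Redundancy

**Theorem 2.** For every $d>-1$ with $d\ne0$, and every $p\in(0,1)$,
$$\Omega_d(p)=\max_{\mathbf p\in\mathcal T_d(p)}R_+(\mathbf p).$$

We show that an extremal source has at most two values below $p$, and that it satisfies (5) or (6) if it has two. By Lemma 1(2), at most two of its probabilities are then at most $p/2$, which gives $n<2/p+1$. The case $n=2$ is immediate, so assume $n\ge3$.

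### A. Proof for $d<0$

Put $u_j=x_j^s$, $c_0=0$, and $c_j=a(c_{j-1}+u_j)$. Run the algorithm on $(\mathbf p,0)$. The node containing the zero absorbs $x_1,x_2,\dots$ in turn, as long as $c_j<u_{j+2}$.

If this inequality holds for all $1\le j\le n-2$, the same run is valid under all small changes of the values below $p$. Then $Z_+$ is affine in their $s$th powers, and Lemma 1(4) allows at most one such value.

Otherwise, let $\kappa\ge1$ be the first index with $c_\kappa\ge u_{\kappa+2}$. After $\kappa$ merges, the two smallest nodes are $x_{\kappa+1}$ and $x_{\kappa+2}$. By Lemma 2, both exceed $p/2$, so $a(u_{\kappa+1}+u_{\kappa+2})>p^s$. Since $c_{\kappa-1}<u_{\kappa+1}$, this quantity also exceeds $c_\kappa$. The remaining nodes are therefore quasi-uniform, with strict inequality, and their order determines an optimal tree.

Perturb the values below $p$, moving equal probabilities together. If $c_\kappa$ equals some $u_j$, preserve that equality, which is at most one linear condition. Then $Z_+$ is affine in the $s$th powers. By Lemma 1(4), there are at most two values below $p$. If there are two, a nontrivial equality must be present, and this is (6). ∎

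### B. Proof for $d>0$

Put $\theta=a^{-1/s}$. Then $1/2<\theta<1$, $(2\theta)^s=2$, and $0\oplus x=x/\theta$. In a run of the algorithm on $(\mathbf p,0)$, merged weights are produced in nondecreasing order, and each exceeds the weights of its children.

Call a value below $p$ that occurs in $\mathbf p$ *free* if no merged node has that weight.

**Lemma 3.** An extremal source has at most two free values. If it has two, some merged node has weight $p$.

*Proof.* Group the nodes of the tree, leaves included, into classes of equal weight. If two merged nodes have equal weight, all four of their children have equal weight, since the children were removed in sorted order.

Perturb the $s$th powers of the free values independently. Process the other classes in increasing order, giving each class that contains a merged node the weight prescribed by (1). This is well defined by the preceding observation. Keep the class of weight $p$ fixed; this imposes one linear condition if it contains a merged node, and none otherwise.

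A small perturbation preserves all equalities and strict inequalities between nodes. The same run is therefore valid, and $Z_+$ is affine in the parameters. Lemma 1(4) allows at most one independent parameter. ∎

**Lemma 4.** Let $x=\theta z\le y\le z$, and define $\xi$ by $(a+1)\xi^s=z^s+(y\oplus z)^s$. Then $2\xi\le x+y+z$.

*Proof.* Take $z=1$. Since $\xi$ is convex in $y$, it suffices to check $y=1$ and $y=\theta$. These cases are
$$\frac{2a+1}{a+1}\le\Bigl(\frac{2+\theta}2\Bigr)^s,\qquad\frac{a+2}{a+1}\le\Bigl(\frac{1+2\theta}2\Bigr)^s.$$
By the arithmetic–geometric mean inequality, the right sides are at least $\frac32a^{\lg3-4/3}\ge\frac32a^{1/6}$ and $\frac32a^{\lg3-5/3}\ge\frac32a^{-1/6}$, respectively.

Both left sides equal $3/2$ at $a=1$. The derivatives of their logarithms with respect to $\ln a$ are
$$\frac a{(2a+1)(a+1)}\le\frac16\quad(a\ge1),\qquad-\frac a{(a+1)(a+2)}\le-\frac16\quad(1\le a\le2).$$
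This leaves only the second inequality for $a>2$. There its left side is below $4/3$, while its right side is $((1+2^{1/s})/2)^s\ge\sqrt2$. ∎

We now prove the theorem. Call a vector a *reduction* if it has fewer than $n$ entries, largest entry $p$, sum at most $1$, and $Z_+$ at least $Z_+(\mathbf p)$. By Lemma 1(3), no reduction exists.

From here on, let $x\le y\le z$ be the three smallest probabilities, counted with multiplicity. The first merge produces $x/\theta$. The second joins the two smallest of $x/\theta,y,z$; call the resulting weight $w$.

Suppose $w>p$. Then $x/\theta$ is the only merged weight that can be at most $p$. If $x/\theta=p$, Lemma 3 leaves at most two values below $p$, and the second equation of (5) holds. Otherwise it leaves at most the values $x$ and $x/\theta$, in agreement with the first equation.

So assume $w\le p$. Then $2x\le p$, and $x<y$ by Lemma 1(2).

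If $z\ge w$, then $w=(x/\theta)\oplus y$. Replace $x,y$ by $\theta w$. The first merge recreates $w$, so $Z_+$ is unchanged. By convexity,
$$(x+y)^s-y^s\ge(2^s-1)x^s\ge ax^s.$$
Thus $\theta w=(ax^s+y^s)^{1/s}\le x+y$, and we have a reduction. Hence $z<w$.

If $y=x/\theta$, then $w=2y\le p$, and $z>y$ by Lemma 1(2). Replace $x,y,z$ by $\theta z,w$. After the first merge we again have the nodes $z,w$, and the sum has fallen by $(1-\theta)(z-y)$. This is also a reduction.

Therefore $x$ and $y$ are both free. By Lemma 3, $p$ and every other value in $\mathbf p$ are weights of merged nodes. Each of them equals $x/\theta$ or is at least $w$. In particular, $z=y$ or $z=x/\theta$.

If $z=y$, then $2y>p\ge w$ by Lemma 1(2). This forces $x/\theta<y$ and $w=(x/\theta)\oplus y$. All later merged weights are at least $2y>p$. So $w=p$, the only values below $p$ are $x$ and $y$, and the third equation of (5) holds.

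It remains to exclude the configuration
$$x=\theta z<y<z,\qquad w=y\oplus z\le p.$$
Let $m$ be the multiplicity of $z$ in $\mathbf p$. After two merges, the nodes are $z^{[m]}$, $w$, and leaves of weight at least $w$. Take $\xi$ from Lemma 4. Since $w^s\ge az^s$, we have $z\le\xi\le w$.

**Case $m=1$.** Replace $x,y,z$ by $\xi,\xi$. By Lemma 4, the sum does not increase. After the first merge, the two small nodes have $s$th powers $\xi^s$ and $a\xi^s$. This pair has the same sum as $z^s,w^s$, and its minimum is no smaller. As a minimum of linear functions, $Z$ is concave in the $s$th powers, and it is symmetric. So $Z_+$ does not decrease, and we have a reduction.

For $m\ge2$, Lemma 1(2) gives $2z>p$. All later merged weights therefore exceed $p$. Thus $w=p$, and all remaining leaves equal $p$. Rescale all weights so that $p=1$. After two merges the nodes are $z^{[m]},1^{[k]}$ for some $k\ge2$, and they are quasi-uniform. From $a(y^s+z^s)=1$ and $y>\theta z$ we obtain
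$$(a+1)z^s<1.\tag{7}$$

**Case $m=2$.** Replace $x,y,z,z$ by $2\theta z$ and $1$. By (7), $2\theta z<1$. After one merge the new nodes are $2z,1^{[k]}$, which are the old nodes after three merges. Also,
$$1+2\theta z<2z+x+y.$$
This is a reduction.

**Case $m\ge3$.** Suppose all nodes of weight $1$ have the same length in the tree of Lemma 1(1). Then that tree stays optimal when $y$ and $z$ vary independently with $x=\theta z$, contradicting Lemma 1(4). So some nodes of weight $1$ are short, some are long, and every node of weight $z$ is long.

Define $\eta=2z^s-1/a>0$ and $\tilde z=(z^s+\eta)^{1/s}$. By (7), $\tilde z^s<3/(a+1)-1/a<1$. Since $1/a=2\cdot2^{-s}$, convexity gives
$$\eta\le sz^d(2z-1),\qquad\text{and hence}\qquad \tilde z-z\le2z-1.\tag{8}$$
Replacing three nodes $z,z,z$ by $1,\tilde z$ keeps the list quasi-uniform and adds one short position, which the new $1$ occupies. In units of $a^\ell$, the cost of these nodes changes from $3az^s$ to $1+a\tilde z^s$. These costs are equal.

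If $m\ge4$, we can make this replacement among the leaves without disturbing the first two merges. By (8), it is a reduction.

If $m=3$, we instead replace $x,y,z,z,z$ by three leaves $\alpha\le\beta\le1$ and $1$. We choose them so that
$$z\le\alpha\le\theta,\qquad a\alpha^s+\beta^s=1+\tilde z^s.$$
After the first merge, the nodes $\alpha/\theta$ and $\beta$ are long. They have the same total cost as the long nodes $1$ and $\tilde z$, so $Z_+$ is again unchanged.

To choose them, start from $\alpha=\beta=\xi$, where $a\alpha^s+\beta^s=1+z^s$. By (7), $\xi\le\theta$. Raise both together until $\alpha=\theta$, and then raise only $\beta$, stopping as soon as $a\alpha^s+\beta^s$ has grown by $\eta$. At that point $\beta\le\max\{\theta,\tilde z\}<1$. Throughout, $a\alpha^s+\beta^s$ grows at rate at least $sz^d$ per unit increase of $\alpha+\beta$. By (8) and Lemma 4,
$$1+\alpha+\beta\le1+2\xi+(2z-1)\le x+y+3z.$$
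This final reduction completes the proof of Theorem 2. ∎

## VI. Small Probabilities and Exponential-Average Problems

### A. The worst case for small $p$

We now allow $D\ge2$ code letters. The Kraft sum is $\sum_i D^{-l_i}$, we put $a=D^d$, and redundancy uses logarithms to base $D$. Write $\Omega_{D,d}(p)$ for the worst case. Define
$$\psi(y)=\frac{y^s-y}d,\qquad b=\frac{\psi(D)}D,\qquad\gamma=\frac{\psi(D)}{D-1},\qquad\delta(v)=\gamma(v-1)-\psi(v),$$
$$\tau_0=\frac{1+d\gamma}{s\gamma},\qquad\sigma_{D,d}=\frac1d\log_D(\gamma\tau_0^s).$$
Expressions at $d=0$ are limits, so that $\psi(y)=y\ln y$ and $\sigma_{2,0}=\sigma$. Since $\psi$ is convex, $\delta$ is nonnegative on $[1,D]$ and nonpositive elsewhere.

The next proof mixes adjacent codeword lengths and then rounds. This idea is due to Blumer and McEliece [19], who related it to Gallager's bound. The additional point here is the exact term of order $p$.

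### Bounds, Small Largest Probability

**Theorem 3.** Let $D\ge2$ and $d>-1$. Whenever $1+d(\gamma+bp)>0$, which always holds for $d\ge0$,
$$R^d_{\rm opt}(\mathbf p)<\sigma_{D,d}+\frac sd\log_D\Bigl(1+\frac{dbp}{1+d\gamma}\Bigr).\tag{9}$$
Moreover, $\Omega_{D,d}(p)=\sigma_{D,d}+O(p)$.

For $d\ge0$, write $p=v\tau_0D^{-\ell}$ with $\ell$ an integer and $1\le v<D$. For each $\varepsilon>0$, uniformly for $v\le D-\varepsilon$,
$$\Omega_{D,d}(p)=\sigma_{D,d}+\frac{s}{(1+d\gamma)\ln D}\cdot\frac{b-\delta(v)}v\,p+O(p^2).\tag{10}$$

*Proof.* For a code, put $k_i=D^{-l_i}$, $K=\sum_ik_i$, and $\Phi=\sum_ik_i\psi(p_i/k_i)$. Its redundancy is $\frac1d\log_D(1+d\Phi)$, which increases with $\Phi$.

For any $\tau>0$, let $v_i=p_i/(\tau k_i)$. Using $\psi(\tau v)=\tau^s\psi(v)+v\psi(\tau)$ and $\sum_i k_iv_i=1/\tau$, we obtain
$$\Phi=f(\tau)+\tau^s\Bigl(\gamma(1-K)-\sum_ik_i\delta(v_i)\Bigr),\qquad f(\tau)=\frac{\psi(\tau)}\tau+\gamma\tau^d(1-\tau).\tag{11}$$
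The function $f$ increases up to $\tau_0$ and then decreases, with $f''(\tau_0)<0$. Also $1+df(\tau_0)=\gamma\tau_0^s$. Since $f(1/D)=f(1)=0$, we have $\tau_0\in(1/D,1)$.

*Upper bounds.* For each $\tau$, choose lengths so that every $v_i$ lies in $(1,D]$. Take the least $\tau$ for which $K\le1$. Shortening all codewords with $v_i=D$ by one letter would make $K>1$. Shorten them one at a time until the next, say that of symbol $j$, cannot be shortened. Now every $v_i$ lies in $[1,D]$, and
$$1-K<(D-1)k_j=\frac{(D-1)p_j}{D\tau}.$$
Let $v(\tau)\in[1,D)$ be such that $p/(\tau v(\tau))$ is a power of $D$. Because $p_j/\tau$ is a power of $D$ and $p_j\le p$, we have $p_j\le p/v(\tau)$. Keeping only the first term of the sum in (11) gives
$$\Phi<f(\tau)+\tau^dp\,W(v(\tau)),\qquad W(v)=\frac{b-\delta(v)}v.\tag{12}$$
On $[1,D)$ we have $W\le b$. The maximum of $f(\tau)+bp\tau^d$ occurs at $\tau=(1+d\gamma+dbp)/(s\gamma)$, and substitution gives (9).

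For the upper bound in (10), only $\tau$ near $\tau_0$ matters when $p$ is small. There $W(v(\tau))\le W(v)+O(|\tau-\tau_0|)$. Indeed, the only possible jump occurs when $v(\tau)$ passes from near $1$ to near $D$, and this lowers $W$ from about $b$ to about $b/D$. Since $f$ falls off quadratically from $\tau_0$, (12) yields
$$\Phi\le f(\tau_0)+\tau_0^dp\,W(v)+O(p^2).\tag{13}$$

*Lower bounds.* Consider $(p,u^{[m]})$, where $u=(1-p)/m$ and $m$ is the least multiple of $D-1$ for which $u\le p/v$. Put $\tau=uD^\ell=\tau_0(1-O(p))$.

In any code, each symbol of probability $u$ has $v_i$ equal to a power of $D$, so $\delta(v_i)\le0$. The first symbol has $k_1\delta(v_1)\le O(p)$. Thus (11) gives $\Phi\ge f(\tau_0)-O(p)$, proving $\Omega_{D,d}(p)=\sigma_{D,d}+O(p)$.

For $d\ge0$, append $D-1$ vanishing symbols. In the limit, the $D$-ary form of rule (1) [14] first merges them with one $u$, producing weight $uD^{d/s}<Du$. All nodes now lie within a factor $D$ of each other, so a complete tree is optimal, as in Lemma 1(1).

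The number of nodes is about $D^\ell/\tau_0$. Hence the tree uses lengths $\ell$ and $\ell+1$, and for small $p$ both $p$ and the merged node have length $\ell$. Every symbol of probability $u$ then has $\delta(v_i)=0$, and $1-K=(D-1)D^{-\ell-1}$. By (11),
$$\Phi=f(\tau)+\tau^dp\,W(p/u),$$
which matches (13) up to $O(p^2)$. Converting $\Phi$ to redundancy gives (10). ∎

Taking $v=1$ in (10) shows that, for $d\ge0$, neither the constant nor the slope at $p=0$ in (9) can be lowered. For ordinary $D$-ary Huffman codes, (9) reads $R^0_{\rm opt}<\sigma_{D,0}+p$. In the binary case, (10) becomes
$$\Omega_0(p)=\sigma+\Bigl(\lg v+\frac3v-2\Bigr)p+O(p^2).$$
The coefficient of $p$ falls from $1$ to $1/2$ as $v$ runs through $[1,2)$.

### B. Exponential-average bounds

We return to binary codes. For $a>1/2$ with $a\ne1$, let $\alpha=1/(1+\lg a)$, and let $H_\alpha(\mathbf p)=\frac1{1-\alpha}\lg\sum_ip_i^\alpha$ be Rényi entropy.

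### Bounds, Exponential-Average Objective

**Corollary 1.** With $\hat p_1=p_1^\alpha\,2^{(\alpha-1)H_\alpha(\mathbf p)}$,
$$L_a^{\rm opt}(\mathbf p)-H_\alpha(\mathbf p)\le\Omega_{\lg a}(\hat p_1).$$
For every value of $\hat p_1$, the right side is the supremum of the left side over sources with that value.

*Proof.* The map $\hat p_i=p_i^\alpha/\sum_kp_k^\alpha$ is a bijection of sources that preserves the order of the probabilities. For every code, substitution gives $R^{\lg a}(\hat{\mathbf p},\mathbf l)=L_a(\mathbf p,\mathbf l)-H_\alpha(\mathbf p)$, as in [19], [11]. Theorem 2 evaluates the resulting supremum. ∎

As an example, take Benford's distribution with $a=2$, as in [11]. Here $H_\alpha\approx3.026$ and $\hat p_1\approx0.192$. The upper bound on $L_a^{\rm opt}$ in [11] is about $3.910$. Even the simple estimate (9) lowers it below $3.38$, while the true value is about $3.099$.

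Corollary 1 is tight as a function of $\hat p_1$; we do not claim tightness when $p_1$ and $H_\alpha$ are prescribed separately. We also leave open whether $\mathcal T_d(p)$ can be cut down to a bounded number of candidates, as it can for $d=0$, and what the exact worst case is for $D>2$.

## References

[1] C. E. Shannon, "A mathematical theory of communication," *Bell Syst. Tech. J.*, vol. 27, 1948.

[2] D. A. Huffman, "A method for the construction of minimum-redundancy codes," *Proc. IRE*, vol. 40, 1952.

[3] R. G. Gallager, "Variations on a theme by Huffman," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[4] O. Johnsen, "On the redundancy of binary Huffman codes," *IEEE Trans. Inf. Theory*, vol. 26, 1980.

[5] R. M. Capocelli, R. Giancarlo, and I. J. Taneja, "Bounds on the redundancy of Huffman codes," *IEEE Trans. Inf. Theory*, vol. 32, 1986.

[6] R. M. Capocelli and A. De Santis, "Tight upper bounds on the redundancy of Huffman codes," *IEEE Trans. Inf. Theory*, vol. 35, 1989.

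[7] D. Manstetten, "Tight bounds on the redundancy of Huffman codes," *IEEE Trans. Inf. Theory*, vol. 38, 1992.

[8] B. L. Montgomery and J. Abrahams, "On the redundancy of optimal binary prefix-condition codes for finite and infinite sources," *IEEE Trans. Inf. Theory*, vol. 33, 1987.

[9] C. Ye and R. W. Yeung, "A simple upper bound on the redundancy of Huffman codes," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[10] S. Mohajer, P. Pakzad, and A. Kakhbod, "Tight bounds on the redundancy of Huffman codes," arXiv:cs/0508039.

[11] M. B. Baer, "Redundancy-related bounds for generalized Huffman codes," arXiv:cs/0702059.

[12] M. B. Baer, "Improved redundancy bounds for exponential objectives," arXiv:1102.2641.

[13] T. C. Hu, D. J. Kleitman, and J. K. Tamaki, "Binary trees optimum under various criteria," *SIAM J. Appl. Math.*, vol. 37, 1979.

[14] D. S. Parker, Jr., "Conditions for optimality of the Huffman algorithm," *SIAM J. Comput.*, vol. 9, 1980.

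[15] P. A. Humblet, "Generalization of Huffman coding to minimize the probability of buffer overflow," *IEEE Trans. Inf. Theory*, vol. 27, 1981.

[16] P. Nath, "On a coding theorem connected with Rényi's entropy," *Inf. Control*, vol. 29, 1975.

[17] L. L. Campbell, "A coding theorem and Rényi's entropy," *Inf. Control*, vol. 8, 1965.

[18] M. B. Baer, "Optimal prefix codes for infinite alphabets with nonlinear costs," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[19] A. C. Blumer and R. J. McEliece, "The Rényi redundancy of generalized Huffman codes," *IEEE Trans. Inf. Theory*, vol. 34, 1988.

[20] R. G. Gallager and D. C. van Voorhis, "Optimal source codes for geometrically distributed integer alphabets," *IEEE Trans. Inf. Theory*, vol. 21, 1975.
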